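\documentclass[reqno,oneside,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\tl}[1]{\mathsf{TL}_{#1}}
\newcommand{\atl}[1]{\mathsf{TL}^{\mathsf a}_{#1}}
\newcommand{\ctl}{\widetilde{\mathsf{TL}}}
\newcommand{\catl}{\widetilde{\mathsf{TL}}{}^{\mathsf a}}
\newcommand{\mS}[1]{\mathsf S_{#1}}
\newcommand{\mW}[1]{\mathsf W_{#1}}
\newcommand{\mH}[1]{\mathsf H_{#1}}
\newcommand{\mM}[1]{\mathsf M_{#1}}
\newcommand{\mN}[1]{\mathsf N_{#1}}
\newcommand{\mNa}[1]{\mathsf N^{\mathsf a}_{#1}}
\newcommand{\mL}[1]{\mathsf L_{#1}}
\newcommand{\mI}[1]{\mathsf I_{#1}}
\newcommand{\mP}[1]{\mathsf P_{#1}}
\newcommand{\mQ}[1]{\mathsf Q_{#1}}
\newcommand{\mR}[1]{\mathsf R_{#1}}
\newcommand{\Ind}{{\uparrow^a_r}}
\newcommand{\Res}{{\downarrow^a_r}}
\newcommand{\Indphi}{{\Uparrow^r_a}}
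\newcommand{\Resphi}{{\Downarrow^r_a}}
\newcommand{\xf}{\times_f}
\newcommand{\psum}{\sideset{}{'}\bigoplus}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\title[A short computation of affine fusion]{A short computation of fusion\\ over the affine Temperley-Lieb algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellet\^ete and Saint-Aubin (2018) defined fusion products of modules over the affine Temperley-Lieb algebra $\atl n$ by means of four functors relating it to the regular algebra $\tl n$. For $q$ not a root of unity, they found the fusion rules of standard, cell and irreducible modules, and the Peirce decomposition of $\atl n$. Their proofs rely on Graham and Lehrer's determination of the composition factors of affine cell modules.

This note proves the same results without quoting any theorem on representations of $\atl n$. The morphism $\phi:\atl n\to\tl n$ is extended to a functor between the diagram categories, and induction along $\phi$ is then computed by applying this functor to a presentation. Restriction to $\tl n$ is read from the eigenvalues of two central elements. The Peirce decomposition comes from the trace of an idempotent matrix, and is obtained at roots of unity as well.
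\end{abstract}

\maketitle

\section{Introduction}

Two strips of a lattice model can be placed side by side to form a wider one. Read and Saleur \cite{RS} turned this operation into a fusion product $\xf$ of Temperley-Lieb modules, which was computed by Gainutdinov and Vasseur \cite{GV} and by Bellet\^ete \cite{B}. Cylinders cannot be joined in this way, and several affine substitutes have been proposed, for instance by Gainutdinov and Saleur \cite{GS} and by Ikhlef and Morin-Duchesne \cite{IMD}; see \cite{I} for recent developments. This note concerns those of Bellet\^ete and Saint-Aubin \cite{BSA}. They carry affine modules over to $\tl n$, fuse them there and bring the result back, using the inclusion $\tl n\subset\atl n$ and a morphism $\phi:\atl n\to\tl n$.

The main result of \cite{BSA} is the list of fusion rules at generic $q$ (Proposition 4.12 of the arXiv version), and its chief byproduct is the Peirce decomposition of $\atl n$ (Propositions 4.8 and 4.9). Both depend there on Graham and Lehrer's theorems on the morphisms and composition factors of affine cell modules \cite[(3.4), (5.1)]{GL}. These theorems enter in three places: to identify the pullbacks of irreducible modules, through a partial order and a count of dimensions; to restrict irreducible modules to $\tl n$; and to compute the $\Hom$-groups behind the indecomposability of induced modules.

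Each of these steps has a short direct replacement. The first disappears once $\phi$ is defined on all diagrams, rather than on one algebra at a time, for $\phi$ then visibly preserves the Gram forms (Proposition \ref{prop:phi}). The second reduces to two linear equations in two scalars (Proposition \ref{prop:res}). For the third it is enough to know that the trace of an idempotent matrix is its rank (Lemma \ref{lem:idem}). This last argument works for every $q$, and so gives the Peirce decomposition at roots of unity, a case left open in \cite{BSA}. Only three classical facts are quoted, all about the regular theory. They are marked (K), (S) and (W) below. Even the regular fusion rule is proved.

Most of the tools have a history. The morphism $\phi$ is a case of the braid translation of Martin and Saleur \cite{MS}, and Al Qasimi and Stokman \cite{AS} describe the affine category by skein theory. The two central elements are the hoop operators; they and their eigenvalues are well known (see \cite{BGJST} and \cite[Appendix A]{BSA}). The use of Jones-Wenzl projectors to reduce the affine Gram form to one vector for each regular summand is found in the work of Jones and Reznikoff \cite{JR} and of Morin-Duchesne and Saint-Aubin \cite{MDSA}. The resulting formula \eqref{eq:lambda} is a form of the known Gram determinant \cite{GL,MDSA}; the point here is its quick derivation. The regular fusion rule is obtained by the usual count of recoupling theory \cite{KL}. The trace argument is in the spirit of the Hattori-Stallings rank, and a statement like Lemma \ref{lem:idem}, for the blob quotients and with another proof, appears in \cite[Appendix A]{BSA}.

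Section \ref{sec:algebras} constructs $\phi$ and recalls the fusion products. Section \ref{sec:modules} presents the modules. Section \ref{sec:functors} applies the four functors to them and ends with the fusion rules, Theorem \ref{thm:fusion}.

\section{The Temperley-Lieb algebras}\label{sec:algebras}

This section fixes the conventions, which are those of \cite{BSA}, and builds the functor $\phi$. Throughout, $q\in\C^\times$, $A$ is a fixed square root of $-q$, and
\[
\beta=q+q^{-1}=-A^2-A^{-2},\qquad z_k=A^k .
\]
The parameter $q$ is \emph{generic} if it is not a root of unity.

\subsection{The Temperley-Lieb categories}

Glue the top of a rectangle to its bottom, and call the glued edge the \emph{seam}. A \emph{diagram} $k\to n$ is an isotopy class of disjoint curves on this cylinder that pair $k$ vertices on the right and $n$ on the left, numbered from the top. Closed curves are allowed, and a contractible one is replaced by a factor $\beta$. The diagrams without contractible loops form a basis of the morphisms of the affine category $\catl$, composition being concatenation. Those that avoid the seam are \emph{regular} and span the subcategory $\ctl$, in which $\otimes$ denotes vertical stacking. The endomorphism algebras of $n$ are $\atl n$ and $\tl n$. A curve joining the two sides is a \emph{through line}, and one with both ends on the same side is an \emph{arc}. A diagram $k\to n$ is \emph{monic} if it has $k$ through lines, that is, if it does not factor through a smaller object. The left-right reflection of $d$ is $d^t$.

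For $1\leq i<n$, let $c_i:n-2\to n$ be the regular diagram whose only arc joins $i$ to $i+1$. Let $c_0:n-2\to n$ have a single arc, joining $n$ to $1$ across the seam, and through lines that avoid the seam. Put $e_i=c_ic_i^t$. An innermost arc joins neighbours, so a diagram with a left arc has the form $c_id$, and one with a right arc has the form $dc_i^t$. The rotation $\tau=\tau_n$ joins each left vertex $i$ to the right vertex $i-1$ and crosses the seam once. It satisfies $\tau e_i\tau^{-1}=e_{i+1}$, with indices modulo $n$. Finally $g=c_1^t\tau_2c_1:0\to0$ is the non-contractible loop.

Let $\Lambda_n=\{k\mid 0\leq k\leq n,\ k\equiv n \bmod 2\}$. If $k\in\Lambda_n$ and $(k,\beta)\neq(0,0)$, there are regular morphisms
\begin{equation}\label{eq:retract}
x:k\to n,\qquad y:n\to k,\qquad\text{with}\quad yx=1_k .
\end{equation}
Indeed, take $x=c_1\cdots c_1$, and $y=c_2^t\cdots c_2^t$ if $k>0$, or $y=\beta^{-n/2}x^t$ if $k=0$.

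\subsection{The functor $\phi$}

The first quoted fact is the existence of the Kauffman bracket \cite{K,KL}.
\begin{itemize}
\item[(K)] Replacing each crossing by $t_i=A+A^{-1}e_i$, or by $t_i^{-1}=A^{-1}+Ae_i$ for the opposite crossing, respects the second and third Reidemeister moves. It defines a functor from framed tangles to $\ctl$, under which a full twist of the framing is a factor $(-A^3)^{\pm1}$.
\end{itemize}

\begin{Prop}\label{prop:functor}
There is a linear functor $\phi:\catl\to\ctl$ which is the identity on $\ctl$ and satisfies
\[
\phi(g)=-\beta,\qquad \phi(\tau_n)=A^3\,t_1t_2\cdots t_{n-1}\quad(n\geq1).
\]
\end{Prop}

\begin{proof}
Leave the rectangle flat on the page, and join its top to its bottom by a second sheet running behind it or in front of it. This places the cylinder in space. A diagram $d$ becomes a tangle, framed by the normal to the cylinder. Let $\phi(d)$ be its bracket, multiplied by $-1$ for each intersection of $d$ with the seam. Both factors are invariant under isotopy and multiplicative under concatenation, and a contractible loop contributes $\beta$. Thus $\phi$ is a functor, and it fixes regular diagrams. The loop $g$ becomes an untwisted unknot and meets the seam once, so $\phi(g)=-\beta$.

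The diagram $\tau_n$ becomes a braid in which one strand passes from position $1$ to position $n$, on the same side of all the others. Choose the side of the second sheet so that this braid is $t_1\cdots t_{n-1}$. Then $\phi(\tau_n)=-(-A^3)^\nu t_1\cdots t_{n-1}$, where the integer $\nu$ counts the twists of that strand and depends neither on $n$ nor on $A$. Since $t_1c_1=-A^{-3}c_1$, applying $\phi$ to $g=c_1^t\tau_2c_1$ gives $-\beta=-(-A^3)^{\nu-1}\beta$ for all $A$. Hence $\nu=1$.
\end{proof}

On $\atl n$ this is the morphism of \cite[Proposition 2.1]{BSA}, as the two agree on the generators $\tau^{\pm1}$ and $e_1$.

\subsection{The fusion functors}

From now on $n,m\geq1$. Write $\Ind$ and $\Res$ for induction and restriction along $\tl n\subset\atl n$, and $\Indphi$ and $\Resphi$ for induction and restriction along $\phi:\atl n\to\tl n$. If $K$ is the kernel of the latter, then $\atl n=\tl n\oplus K$. Therefore
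\begin{equation}\label{eq:ids}
\Indphi\mathsf V=\mathsf V/K\mathsf V,\qquad \Indphi\Resphi\simeq\id,\qquad\Indphi\Ind\simeq\id .
\end{equation}
The regular fusion of a $\tl n$-module $\mathsf X$ and a $\tl m$-module $\mathsf Y$ is $\mathsf X\xf\mathsf Y=\tl{n+m}\otimes_{\tl n\otimes\tl m}(\mathsf X\otimes_\C\mathsf Y)$. The three affine products of \cite{BSA} are
\[
\mathsf U\xf^1\mathsf V=\Resphi(\Indphi\mathsf U\xf\Indphi\mathsf V),\qquad
\mathsf U\xf^2\mathsf V=\Ind(\Indphi\mathsf U\xf\Indphi\mathsf V),\qquad
\mathsf U\xf^3\mathsf V=\Resphi(\Res\mathsf U\xf\Res\mathsf V).
\]

\section{Modules and morphisms}\label{sec:modules}

This section defines the modules to be fused and derives the regular fusion rule. Each family of quotients defined below is a functor of its first index: any morphism $n\to n'$ of the relevant category acts on it by composition on the left. The second index $k$ lies in $\Lambda_n$, and the standard, cell and irreducible modules are zero when $k>n$. A primed sum runs in steps of $2$.

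\subsection{Modules over $\tl n$}

Let $\mM{n,k}=\Hom_{\ctl}(k,n)$ and let $\mN{n,k}$ be the span of its non-monic diagrams. The standard module is $\mS{n,k}=\mM{n,k}/\mN{n,k}$; in particular $\mS{k,k}=\C1_k$. The radical of its Gram form $\langle v,w\rangle=w^tv\in\mS{k,k}$ consists of the vectors killed by all regular morphisms $n\to k$. The quotient by this radical is $\mI{n,k}$. The other two quoted facts follow; see \cite{RSA} for (S) and \cite{W,KL} for (W).
\begin{itemize}
\item[(S)] The non-zero $\mI{n,k}$ are the irreducible $\tl n$-modules, without repetition. For generic $q$, the algebra $\tl n$ is semisimple and $\mI{n,k}=\mS{n,k}$.
\item[(W)] For generic $q$, put $[j]=(q^j-q^{-j})/(q-q^{-1})$, $p_0=1_0$, $p_1=1_1$ and
\[
p_j=p_{j-1}-\frac{[j-1]}{[j]}\,p_{j-1}e_{j-1}p_{j-1}\in\tl j,
\]
where $p_{j-1}$ acts on the first $j-1$ strands. Then $p_j$ is an idempotent, $p_jc_i=0$ and $c_i^tp_j=0$ for $1\leq i<j$, and $1-p_j$ is a combination of non-empty words in $e_1,\dots,e_{j-1}$.
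\end{itemize}
The projective cover of a non-zero $\mI{n,k}$ is written $\mP{n,k}$.

\begin{Lem}\label{lem:regular}
Let $q$ be generic.
\begin{itemize}
\item[(i)] If $\mathsf V$ is a linear functor from $\ctl$ to finite-dimensional vector spaces and $j\in\Lambda_n$, the multiplicity of $\mS{n,j}$ in $\mathsf V(n)$ is $\dim p_j\mathsf V(j)$.
\item[(ii)] For $r\in\Lambda_n$ and $s\in\Lambda_m$, one has $\mS{n,r}\xf\mS{m,s}\simeq\bigoplus'_{|r-s|\leq t\leq r+s}\mS{n+m,t}$.
\end{itemize}
\end{Lem}

\begin{proof}
(i) With $x,y$ as in \eqref{eq:retract}, $\epsilon_{n,j}=xp_jy$ is an idempotent. By (W), right multiplication by $p_j$ on $\mM{n,j}$ has kernel $\mN{n,j}$. So $\mS{n,j}\simeq\mM{n,j}p_j\simeq\tl n\epsilon_{n,j}$, the second isomorphism being composition with $y$. By (S), the multiplicity is the dimension of $\epsilon_{n,j}\mathsf V(n)\simeq p_j\mathsf V(j)$.

(ii) The product is $\tl{n+m}(\epsilon_{n,r}\otimes\epsilon_{m,s})\simeq\mM{n+m,r+s}(p_r\otimes p_s)$. By (i), the multiplicity of $\mS{n+m,t}$ is the rank of the map $d\mapsto p_td(p_r\otimes p_s)$ on $\mM{t,r+s}$. By (W), its kernel is spanned by the diagrams of the form $c_id'$, and those of the form $d'c_i^t$ with $i\neq r$. The other diagrams have no left arc, and have $h$ right arcs nested around the gap between $r$ and $r+1$. There is one for each $0\leq h\leq\min(r,s)$, and it has $t=r+s-2h$.
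\end{proof}

\subsection{Modules over $\atl n$}

Let $\mH{n,k}=\Hom_{\catl}(k,n)$, let $\mNa{n,k}$ be the span of its non-monic diagrams, and let $\mW{n,k}=\mH{n,k}/\mNa{n,k}$ be the standard module. The ring $D_k=\mW{k,k}$ is an integral domain: it is $\C[\tau^{\pm1}]$ for $k>0$ and $\C[g]$ for $k=0$. Monic diagrams with the same arcs differ by a power of $\tau_k$ or $g$. Thus $\mW{n,k}$ is a free right $D_k$-module, with one basis element for each configuration of arcs. For $z\in\C^\times$ the cell module is
\[
\mW{n,k;z}=\mH{n,k}/(\mNa{n,k}+\mH{n,k}\theta_{k,z}),\qquad
\theta_{k,z}=\begin{cases}\tau_k-z,&k>0,\\ g-z-z^{-1},&k=0.\end{cases}
\]
It has the same basis over $\C$, and $\mW{k,k;z}=\C1_k$. The labels $(0,z)$ and $(0,z^{-1})$ are identified. The radical $\mR{n,k;z}$ of the Gram pairing $\langle v,w\rangle=w^tv$ consists of the $v\in\mW{n,k;z}$ killed by all affine morphisms $n\to k$. As in \cite{GL,BSA}, put $\mL{n,k;z}=\mW{n,k;z}/\mR{n,k;z}$. The non-zero $\mL{n,k;z}$ are the irreducible $\atl n$-modules, but this fact is not used.

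\begin{Lem}\label{lem:gen}
For every $q$ and $k\in\Lambda_n$, one has $\mH{n,k}=\atl n\,\mM{n,k}$.
\end{Lem}

\begin{proof}
If $k>0$, then $v=(vy)x$ by \eqref{eq:retract}. If $k=0$, then $n\geq2$. In a diagram $v:0\to n$, pull a piece of a curve over to the right side and cut off its tip. This writes $v=v'c_1$ with $v':2\to n$, and the case $k=2$ applies to $v'$.
\end{proof}

\section{Restriction and induction functors}\label{sec:functors}

The four functors are now evaluated on the modules of Section \ref{sec:modules}. Of the first three subsections, only \ref{sub:phi} is needed for the rules for $\xf^1$ and $\xf^2$. The rule for $\xf^3$ also uses \ref{sub:res}, while \ref{sub:ind} is devoted to the Peirce decomposition.

\subsection{The functors $\Indphi$ and $\Resphi$}\label{sub:phi}

\begin{Prop}\label{prop:phi}
For every $q$ and $k\in\Lambda_n$,
\[
\Indphi\mW{n,k}\simeq\Indphi\mW{n,k;z_{k+2}}\simeq\mS{n,k},\qquad
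\mL{n,k;z_{k+2}}\simeq\Resphi\mI{n,k},\qquad
\Indphi\mL{n,k;z_{k+2}}\simeq\mI{n,k}.
\]
For every label $(k,z)$ other than $(k,z_{k+2})$, both $\Indphi\mW{n,k;z}$ and $\Indphi\mL{n,k;z}$ vanish.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:gen}, $\mH{n,k}=\mM{n,k}+K\mH{n,k}$. The map $\phi:\mH{n,k}\to\mM{n,k}$ fixes the first term and kills the second, so its kernel is $K\mH{n,k}$. By \eqref{eq:ids}, for any submodule $\mathsf X\subset\mH{n,k}$,
\begin{equation}\label{eq:key}
\Indphi(\mH{n,k}/\mathsf X)\simeq\mM{n,k}/\phi(\mathsf X).
\end{equation}
The functor $\phi$ preserves factorization through a smaller object and fixes $\mN{n,k}$, so
\begin{equation}\label{eq:nonmonic}
\phi(\mNa{n,k})=\mN{n,k}.
\end{equation}
Modulo non-monic diagrams each $t_i$ equals $A$. Hence $\phi(\theta_{k,z})$ is congruent to the scalar $z_{k+2}-z$ if $k>0$, and to $z_2+z_2^{-1}-z-z^{-1}$ if $k=0$. This scalar vanishes for the label $(k,z_{k+2})$ only. Now \eqref{eq:key} gives all the statements on $\mW{n,k}$ and $\mW{n,k;z}$. For the other labels, $\Indphi\mL{n,k;z}$ is a quotient of $\Indphi\mW{n,k;z}=0$.

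Let $z=z_{k+2}$. The surjections $\pi:\mW{j,k;z}\to\mS{j,k}$ induced by $\phi$ satisfy $\pi(fv)=\phi(f)\pi(v)$ for every affine morphism $f$, and $\pi$ is bijective for $j=k$. So $v\in\mR{n,k;z}$ if and only if $\phi(f)\pi(v)=0$ for all $f:n\to k$. The $\phi(f)$ are all the regular morphisms $n\to k$, so this says that $\pi(v)$ is in the radical of the form on $\mS{n,k}$. Thus $\mL{n,k;z}\simeq\Resphi\mI{n,k}$, and \eqref{eq:ids} gives $\Indphi\mL{n,k;z}\simeq\mI{n,k}$.
\end{proof}

\subsection{The induction functor $\Ind$}\label{sub:ind}

\begin{Lem}\label{lem:idem}
For every $q$, if $\epsilon\in\atl n$ is a non-zero idempotent, then $\phi(\epsilon)\neq0$.
\end{Lem}

\begin{proof}
Let $k$ be the largest number of through lines of a diagram occurring in $\epsilon$. Work modulo the diagrams with fewer than $k$ through lines, which span an ideal of $\catl$. Then $\epsilon\not\equiv0$, and $\epsilon\equiv\sum_ia_ib_i$ for some $a_i:k\to n$ and $b_i:n\to k$. The matrix $E=(b_i\epsilon a_j)$ has entries in the domain $D_k$. Since $\epsilon^3=\epsilon$, it satisfies $E^2=E$ and $\sum_{i,j}a_iE_{ij}b_j\equiv\epsilon$, so $E\neq0$. Its trace is its rank over the field of fractions, a positive integer $\rho$. Thus $\sum_ib_i\epsilon a_i\equiv\rho1_k$. By \eqref{eq:nonmonic}, $\sum_i\phi(b_i)\phi(\epsilon)\phi(a_i)=\rho1_k\neq0$ in $\mS{k,k}$.
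\end{proof}

\begin{Thm}[Peirce decomposition]\label{thm:peirce}
For every $q$, the modules $\Ind\mP{n,k}$ are projective, indecomposable and pairwise non-isomorphic, and
\[
\atl n\simeq\bigoplus_{k\in\Lambda_n,\ \mI{n,k}\neq0}(\dim\mI{n,k})\ \Ind\mP{n,k}
\]
as a left module. For generic $q$ this reads $\atl n\simeq\bigoplus_{k\in\Lambda_n}(\dim\mS{n,k})\,\Ind\mS{n,k}$.
\end{Thm}

\begin{proof}
The decomposition is induced from $\tl n\simeq\bigoplus(\dim\mI{n,k})\mP{n,k}$. Write $\mP{n,k}\simeq\tl n\epsilon$ with $\epsilon$ a primitive idempotent, so that $\Ind\mP{n,k}\simeq\atl n\epsilon$. If this module were decomposable, $\epsilon$ would be a sum of two non-zero orthogonal idempotents of $\atl n$. By Lemma \ref{lem:idem}, their images would split $\phi(\epsilon)=\epsilon$ in $\tl n$, which is impossible. The summands are distinguished by $\Indphi\Ind\mP{n,k}\simeq\mP{n,k}$.
\end{proof}

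The next proposition is not needed for either theorem. It recovers the description of $\Ind\mS{n,k}$ obtained in \cite[Propositions 4.6 and 4.8]{BSA}, for $q$ not necessarily generic.

\begin{Prop}
Let $k\in\Lambda_n$ and $(k,\beta)\neq(0,0)$. Then $\Ind\mS{n,k}$ is indecomposable, and it is isomorphic to $\mW{n,k}$ if $k\leq1$. If $k\geq2$ and $(k,\beta)\neq(2,0)$, there is an exact sequence
\[
0\longrightarrow\Ind\mS{n,k-2}\longrightarrow\Ind\mS{n,k}\longrightarrow\mW{n,k}\longrightarrow0 .
\]
\end{Prop}

\begin{proof}
The maps $a\otimes v\mapsto av$ and $w\mapsto wy\otimes x$ identify $\Ind\mM{n,k}$ with $\mH{n,k}$. As $\mN{n,k}=\sum_{i\geq1}\mM{n,k-2}c_i^t$, Lemma \ref{lem:gen} identifies $\Ind\mS{n,k}$ with $\mQ{n,k}=\mH{n,k}/\sum_{i\geq1}\mH{n,k-2}c_i^t$. A basis of $\mQ{n,k}$ is given by the diagrams $a\kappa_l$, where $l\in\Lambda_k$, $a:l\to n$ is monic and $\kappa_l=c_0^t\cdots c_0^t:k\to l$. For $k\leq1$ this is the basis of $\mW{n,k}$. For $k\geq2$, composition with $c_0^t$ maps the basis of $\mQ{n,k-2}$ bijectively to the elements with $l<k$. This is the exact sequence.

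Let $f$ be a non-zero idempotent endomorphism of $\mQ{n,k}$. Then $f(v)=f(vyx)=vu$, where $u$ represents $yf(x)\in\mQ{k,k}$. Write $u=a\kappa_l+(\text{terms with fewer through lines})$, with $0\neq a\in\mW{k,l}$. From $u^2=u$ in $\mQ{k,k}$ one gets $a(\kappa_la)=a$, so $\kappa_la=1$ in $D_l$, since $\mW{k,l}$ is free over this domain. Keeping the terms with $l$ through lines and applying $\phi$ gives a morphism $\operatorname{im}f\to\mW{n,l}\to\Resphi\mS{n,l}$. It sends $f(x)$ to $x\phi(a)$, which is non-zero because $\phi(\kappa_l)y$ maps it to $1_l$. So $\Indphi$ kills no non-zero summand of $\Ind\mS{n,k}$. Finally $\Indphi\Ind\mS{n,k}\simeq\mS{n,k}$ is indecomposable, as any endomorphism $h$ of it is the scalar $yh(x)\in\mS{k,k}$.
\end{proof}

\subsection{The restriction functor $\Res$}\label{sub:res}

Lay a non-contractible loop over all the lines of the identity $1_j$, or under all of them, and resolve the crossings as in (K). This defines the two hoop operators $F_j^\pm\in\End_{\catl}(j)$, with $F_0^\pm=g$. The loop slides across any diagram by the second Reidemeister move, so $F^\pm_jd=dF_k^\pm$ for all $d:k\to j$. For $j\geq1$, the two terms in which all crossings are resolved alike are multiples of $\tau$ and $\tau^{-1}$, and the labels $\pm$ are chosen so that
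\begin{equation}\label{eq:hoop}
F_j^\pm=A^{\pm j}\tau+A^{\mp j}\tau^{-1}+(\text{mixed terms}).
\end{equation}
In a mixed term the resolution changes at least twice on the way around the cylinder, once in each direction. One change creates a left arc between neighbours and the other a right arc between neighbours. They occur in different gaps, so at most one is at the seam. Hence \emph{every mixed term is a multiple of some $c_id$ or $dc_i^t$ with $i\neq0$.}

\begin{Prop}\label{prop:res}
Let $q$ be generic and $k\in\Lambda_n$. For $z\in\C^\times$ and integers $a\geq1$,
\[
\Res\mW{n,k;z}\simeq\psum_{k\leq j\leq n}\mS{n,j},\qquad
\Res\mL{n,k;z_{k+2a}}\simeq\bigoplus_{i=0}^{a-1}\mS{n,k+2i}.
\]
\end{Prop}

\begin{proof}
Let $j\geq k$ have the parity of $k$. By (W), the kernel of $p_j$ on $\mW{j,k;z}$ is spanned by the basis diagrams of the form $c_id$ with $i\neq0$. Exactly one configuration of arcs is not of this form, that of $c_0\cdots c_0:k\to j$, whose arcs are nested around the seam. So $p_j\mW{j,k;z}$ is a line, spanned by $\xi_j=p_jc_0\cdots c_0$. Lemma \ref{lem:regular}(i) gives the first isomorphism. It also shows that $\mS{n,j}$ occurs in $\Res\mL{n,k;z}$ if and only if $\xi_j\notin\mR{j,k;z}$, which is the case for $j=k$.

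Let $j>k$. From $c_0c_i=c_{i+1}c_0$ for $i\geq1$ and its reflection, (W) gives $p_jc_0p_{j-2}=p_jc_0$ and $p_{j-2}c_0^tp_j=c_0^tp_j$. Therefore
\[
p_jc_0\xi_{j-2}=\xi_j\qquad\text{and}\qquad c_0^t\xi_j=\lambda_j\xi_{j-2}
\]
for a scalar $\lambda_j$. Every diagram $j\to k$ has the form $dc_i^t$, and $c_i^t\xi_j=0$ for $i\neq0$. Hence
\begin{equation}\label{eq:rad}
\xi_j\in\mR{j,k;z}\quad\Longleftrightarrow\quad\lambda_j=0\ \text{ or }\ \xi_{j-2}\in\mR{j-2,k;z}.
\end{equation}

To find $\lambda_j$, define scalars $\alpha_\pm$ by $p_j\tau^{\pm1}\xi_j=\alpha_\pm\xi_j$. Conjugate the recursion in (W) by $\tau$ and multiply by $p_j$ on both sides. The factors $\tau p_{j-1}\tau^{-1}$ involve only $e_2,\dots,e_{j-1}$ and are absorbed by $p_j$. What remains is $p_j\tau p_j\tau^{-1}p_j=p_j-\frac{[j-1]}{[j]}p_jc_0c_0^tp_j$. On $\xi_j$ this gives
\begin{equation}\label{eq:wenzl}
\alpha_+\alpha_-=1-\frac{[j-1]}{[j]}\lambda_j .
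\end{equation}
The hoop $F_k^\pm$ acts on $\mW{k,k;z}$ as $f_\pm=A^{\pm k}z+A^{\mp k}z^{-1}$, since mixed terms are not monic. As $F_j^\pm d=dF_k^\pm$, the hoop $F_j^\pm$ acts on all of $\mW{j,k;z}$ by the same scalar. On the other hand, the mixed terms of \eqref{eq:hoop} vanish between two copies of $p_j$. Evaluating $p_jF_j^\pm\xi_j$ in these two ways yields
\[
A^{\pm j}\alpha_++A^{\mp j}\alpha_-=f_\pm=A^{\pm k}z+A^{\mp k}z^{-1}.
\]
Put $u_j=A^{2j}+A^{-2j}$ and $Z=z^2+z^{-2}$. Computing $u_jf_+f_--f_+^2-f_-^2$ from each side gives
\[
(u_j^2-4)\,\alpha_+\alpha_-=u_j(Z+u_k)-u_kZ-4 .
\]
Together with \eqref{eq:wenzl}, this is
\begin{equation}\label{eq:lambda}
\frac{[j-1]}{[j]}\,(u_j^2-4)\,\lambda_j=(u_j-u_k)(u_j-Z).
\end{equation}
For generic $q$ the coefficient of $\lambda_j$ is non-zero and $u_0,u_1,u_2,\dots$ are distinct. If $z=z_{k+2a}$, then $Z=u_{k+2a}$, so $\lambda_j=0$ exactly when $j=k+2a$. By \eqref{eq:rad}, $\xi_j\notin\mR{j,k;z}$ exactly when $j<k+2a$.
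\end{proof}

\subsection{The fusion rules}

The following theorem contains all the rules of \cite[Proposition 4.12]{BSA}, where they are stated for $n,m>2$.

\begin{Thm}[Fusion rules]\label{thm:fusion}
Let $q$ be generic, $n,m\geq1$, $r\in\Lambda_n$ and $s\in\Lambda_m$. Let $\mathsf U$ be any of $\mW{n,r}$, $\mW{n,r;z_{r+2}}$, $\mL{n,r;z_{r+2}}$, and let $\mathsf V$ be any of $\mW{m,s}$, $\mW{m,s;z_{s+2}}$, $\mL{m,s;z_{s+2}}$. Then
\[
\mathsf U\xf^1\mathsf V\simeq\psum_{t=|r-s|}^{r+s}\mL{n+m,t;z_{t+2}},\qquad
\mathsf U\xf^2\mathsf V\simeq\psum_{t=|r-s|}^{r+s}\Ind\mS{n+m,t}.
\]
Both products vanish if a factor is a cell or irreducible module whose label is not of the form $(k,z_{k+2})$. Moreover, for all integers $a,b\geq1$,
\[
\mL{n,r;z_{r+2a}}\xf^3\mL{m,s;z_{s+2b}}\simeq\bigoplus_{i=0}^{a-1}\bigoplus_{j=0}^{b-1}
\big(\mL{n,r+2i;z_{r+2i+2}}\xf^1\mL{m,s+2j;z_{s+2j+2}}\big).
\]
\end{Thm}

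\begin{proof}
By Proposition \ref{prop:phi} and (S), $\Indphi\mathsf U\xf\Indphi\mathsf V\simeq\mS{n,r}\xf\mS{m,s}$, which is $\bigoplus'_t\mS{n+m,t}$ by Lemma \ref{lem:regular}(ii). Applying $\Ind$ gives the second rule. Applying $\Resphi$ gives the first, since $\Resphi\mS{n+m,t}\simeq\mL{n+m,t;z_{t+2}}$ by Proposition \ref{prop:phi}. The same proposition gives the vanishing statement.

By Proposition \ref{prop:res}, the left side of the last rule is the sum over $0\leq i<a$ and $0\leq j<b$ of the modules $\Resphi(\mS{n,r+2i}\xf\mS{m,s+2j})$. By Proposition \ref{prop:phi} these are the terms on the right.
\end{proof}

\section{Concluding remarks}

The products $\xf^1$ and $\xf^2$ see an affine module only through $\Indphi$, and \eqref{eq:key} computes this functor on any quotient of $\mH{n,k}$. This explains why the composition factors of cell modules can be ignored. Proposition \ref{prop:phi} holds for every $q$, so at roots of unity too it reduces these products to the regular ones studied in \cite{GV,B}.

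Some further results of \cite{BSA} play no role in the two theorems above and have not been reproved. They include its $\Hom$- and $\mathrm{Ext}$-groups, the identification of the kernel of $\mW{n,k;z_{k+2}}\to\Resphi\mS{n,k}$, and the dimensions of all irreducible affine modules at roots of unity.

\end{document}
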